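\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,scale=0.8,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\bP}{\mathbf P}\newcommand{\bE}{\mathbf E}
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}\newcommand{\hT}{\widehat{\mathcal T}}
\newcommand{\Ent}{\mathrm{Ent}}\newcommand{\hEnt}{\widehat{\mathrm{Ent}}}
\newcommand{\Var}{\mathrm{Var}}\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}\newcommand{\dd}{\mathrm d}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

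\title[Non-directed polymers: a short proof]{Non-directed polymers in heavy-tail random environment:\\ a short proof of the phase diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a simple random walk on $\Z^d$, $d\ge2$, which is rewarded by the weights of the sites in its range. The weights are i.i.d.\ with tail exponent $\alpha\in(0,d)$. Berger, Torri and Wei determined the transversal fluctuations of this polymer, and the limit of its log-partition function, in the three regions of the weak-coupling phase diagram. We give a short, self-contained proof of their four main theorems. It rests on one inequality: the length of the polygonal line through the large weights visited by the walk has Gaussian tails. This replaces the multiscale analysis of the weights. In the diffusive region we write the log-partition function as a linear statistic plus a relative entropy, which also shows that the polymer measure is close to the law of the walk in total variation.
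\\[0.1cm]
\textit{Mathematics Subject Classification}: 82D60, 60K37, 60G70.
\\
\textit{Keywords}: random polymer, range, heavy tails, weak coupling, greedy paths.
\end{abstract}

\maketitle

\section{Introduction}

A random walk that collects a random reward at each new site is a simple model of a non-directed polymer. It was introduced by Huang \cite{H19} and analysed on $\Z$ in \cite{BHTW}. For heavy-tailed rewards and $d\geq2$, its weak-coupling limits were found by Berger, Torri and Wei \cite{BTW}. We give a new proof of their theorems, under the same hypotheses. No result of \cite{BTW} is used.

\subsection{The model}
Let $S$ be the simple random walk on $\Z^d$, $d\ge2$, started at $0$, with law $\bP$. Put $\cR_N=\{S_0,\dots,S_N\}$ and $M_N=\max_{m\le N}\|S_m\|$. The environment $(\omega_x)_{x\in\Z^d}$, with law $\PP$, is i.i.d., non-negative, and satisfies
\[
\PP(\omega_0>t)\sim t^{-\alpha}\quad(t\to\infty),\qquad \alpha\in(0,d).
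\]
If $\alpha>1$ we write $\mu=\EE\omega_0$. Given $\beta_N>0$ and a fixed $h\in\R$, the polymer measure $\bP_N^\omega$ is defined by
\[
H=\beta_N\sum_{x\in\cR_N}(\omega_x-h),\qquad Z_N=\bE e^{H},\qquad \frac{\dd\bP_N^\omega}{\dd\bP}=\frac{e^H}{Z_N}.
\]

\subsection{Heuristics for the phase diagram}
A walk that travels a distance $r$ pays an entropy of order $r^2/N$ and can gain an energy of order $\beta_Nr^{d/\alpha}$. For $\beta_N\approx N^{-\gamma}$, comparing the two on $\sqrt N\le r\le N$ suggests three regions for the typical distance $N^\xi$.
\begin{itemize}
\item[\bf A.] If $\gamma<\frac{d-\alpha}\alpha$, then $\xi=1$.
\item[\bf B.] If $\frac{d-\alpha}\alpha<\gamma<\frac d{2\alpha}$, which requires $\alpha>\frac d2$, then $\xi=\frac{\alpha(1-\gamma)}{2\alpha-d}$.
\item[\bf C.] If $\gamma>\max\{\frac{d-\alpha}\alpha,\frac d{2\alpha}\}$, then $\xi=\frac12$.
\end{itemize}

\subsection{The limiting objects}
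Let $\cP$ be a Poisson process on $\R^d\times(0,\infty)$ with intensity $\nu=\alpha w^{-1-\alpha}\dd y\,\dd w$. If $r=r_N\to\infty$, the point process
\[
\cP_N=\{(x/r,\ \omega_x/r^{d/\alpha}):x\in\Z^d\}
\]
converges in law to $\cP$, vaguely on $\R^d\times(0,\infty]$; see \cite[Ch.~3]{R}. By Skorokhod's theorem we may choose a copy of $\omega$ for each $N$ so that this convergence is almost sure. We call this a \emph{coupling at scale $r$}.

Let $J$ be the Cram\'er transform of a step of $S$, and let $|\cdot|_1$ be the $\ell^1$ norm. The function $J$ is convex, finite exactly on $\{|y|_1\le1\}$, and continuous there. Moreover $J(y)\ge\frac12\|y\|^2$, and $J(y)\sim\frac d2\|y\|^2$ at $0$. For an absolutely continuous path $s:[0,1]\to\R^d$ with $s(0)=0$, set
\[
\pi(s)=\sum_{(y,w)\in\cP}w\ind_{\{y\in s([0,1])\}},\qquad \hEnt(s)=\int_0^1J(s'),\qquad \Ent(s)=\frac d2\Big(\int_0^1\|s'\|\Big)^2 .
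\]
With the conventions $1/\infty=0$ and $\hT_0=0$, define
\[
\hT_\beta=\sup_{\hEnt(s)<\infty}\big\{\pi(s)-\tfrac1\beta\hEnt(s)\big\},\qquad \cT_\beta=\sup_{s}\big\{\beta\pi(s)-\Ent(s)\big\}.
\]
In \cite{BTW}, $\hEnt$ is also minimised over reparametrisations. This leaves $\hT_\beta$ unchanged, since $\pi$ depends only on the image of $s$.

Let $v_N=\log N$ if $d=2$ and $v_N=N^{d/2-1}$ if $d\ge3$. For $y\ne0$, let $f(y)$ be the limit of $v_N\bP(x_N\in\cR_N)$ when $x_N/\sqrt N\to y$. By Lemma~\ref{lem:hit},
\begin{equation}\label{eq:f}
f(y)=\int_{\|y\|^2}^\infty\frac{e^{-u}}u\,\dd u\quad(d=2),\qquad
f(y)=\lambda_d\int_0^1\Big(\frac d{2\pi u}\Big)^{d/2}e^{-d\|y\|^2/2u}\,\dd u\quad(d\ge3),
\end{equation}
where $\lambda_d$ is the escape probability. For $\alpha<2$ with $\alpha(d-2)<d$ we have $\int f^\alpha<\infty$. The usual criterion for Poisson integrals \cite{K} then allows us to define
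\[
\cW_0=\int wf(y)\,\dd\cP\quad(\alpha<1),\qquad \cW_0=\int wf(y)\,\dd(\cP-\nu)\quad(\alpha>1).
\]
Finally, with $g(u)=e^u-1-u$, put
\[
\cW_\beta=\cW_0+\int\frac{g(\beta w)}\beta f(y)\,\dd\cP\quad(\beta>0),\qquad
\cX=\sum_{x\in\Z^d}(\omega_x-\mu)\,\bP(x\in\cR_\infty).
\]
We show along the way that these variables are finite wherever they appear.

\begin{remark}\rm
The function $f$ is defined by the same limit in \cite{BTW}. The closed forms printed there have $\|y\|^2/2$ as lower limit for $d=2$, and an extra factor $2$ for $d\ge3$. Our computation gives \eqref{eq:f}.
\end{remark}

\section{Main results}

\begin{definition}
The polymer has transversal fluctuations of order $r_N$ if for each $\eps>0$ there is $\eta>0$ such that, for large $N$, $\bP_N^\omega(\eta r_N\le M_N\le r_N/\eta)\ge1-\eps$ with $\PP$-probability at least $1-\eps$.
\end{definition}

As in \cite{BTW}, conditioning on the value of $\hT_\beta$ refers to a coupling at scale $N$. We write $\Rightarrow$ for convergence in distribution.

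\subsection{Region A}
\begin{theorem}[{\cite[Thm.~2.2, Prop.~2.3]{BTW}}]\label{thm:A}
Let $\alpha\in(0,d)$, $h\in\R$ and $N^{(d-\alpha)/\alpha}\beta_N\to\beta\in(0,\infty]$. Then
\[
\frac{\log Z_N}{\beta_NN^{d/\alpha}}\Rightarrow\hT_\beta<\infty,
\]
and the convergence holds in probability under the coupling. Conditionally on $\hT_\beta>0$, the transversal fluctuations are of order $N$.
\end{theorem}

\subsection{Region B}
\begin{theorem}[{\cite[Thm.~2.5]{BTW}}]\label{thm:B}
Let $\alpha\in(\frac d2,d)$, $h=\mu$, $\gamma\in(\frac{d-\alpha}\alpha,\frac d{2\alpha})$ and $N^\gamma\beta_N\to\beta\in(0,\infty)$. Put $\xi=\frac{\alpha(1-\gamma)}{2\alpha-d}$. Then the transversal fluctuations are of order $N^\xi$, and
\[
N^{1-2\xi}\log Z_N\Rightarrow\cT_\beta\in(0,\infty).
\]
\end{theorem}

\subsection{Region C}
Let $a_N=N^{1/4}$ if $d=3$, $a_N=\sqrt{\log N}$ if $d=4$, and $a_N=1$ if $d\ge5$. Let $\sigma_3^2=\int f^2$ and $\sigma_4^2=4\lambda_4^2/\pi^2$.

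\begin{theorem}[{\cite[Thm.~2.9]{BTW}}]\label{thm:C1}
Let $\alpha\in(\frac d2,d)$, $h=\mu$ and $N^{d/2\alpha}\beta_N\to\beta\in[0,\infty)$. Then the transversal fluctuations are of order $\sqrt N$. If $\alpha>2$, then
\[
\frac{\log Z_N-\frac12\Var(\omega_0)\beta_N^2\,\bE|\cR_N|}{a_N\beta_N}\Rightarrow
\begin{cases}\mathcal N(0,\sigma_d^2\Var(\omega_0))&\text{if }d=3,4,\\ \cX&\text{if }d\ge5.\end{cases}
\]
If $\alpha<2$, then $\dfrac{v_N}{\beta_NN^{d/2\alpha}}\log Z_N\Rightarrow\cW_\beta$.
\end{theorem}

\begin{theorem}[{\cite[Thm.~2.11]{BTW}}]\label{thm:C2}
Let $\alpha\in(0,\frac d2)$, with $h=\mu$ if $\alpha>1$, and let $N^{(d-\alpha)/\alpha}\beta_N\to\beta\in[0,\infty)$. Conditionally on $\hT_\beta=0$, the transversal fluctuations are of order $\sqrt N$, and
\[
\frac{\log Z_N}{\beta_N}\Rightarrow\cX\ \text{ if }\alpha(d-2)>d,\qquad
\frac{v_N}{\beta_NN^{d/2\alpha}}\log Z_N\Rightarrow\cW_0\ \text{ if }\alpha(d-2)<d,\ \alpha\ne1 .
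\]
\end{theorem}

In both theorems we prove more than the statement on fluctuations: the total variation distance between $\bP^\omega_N$ and $\bP$ tends to $0$ in probability.

\subsection{Comparison with earlier work}
These theorems extend results on directed models by Hambly and Martin \cite{HM}, Auffinger and Louidor \cite{AL}, Dey and Zygouras \cite{DZ}, and Berger and Torri \cite{BTa}. The proof in \cite{BTW} is the only one we know of. Its hardest step is Lemma~6.2 there. That lemma cuts the weights into a hierarchy of windows and treats each by entropy-controlled last-passage percolation \cite{BTb}. It is then applied on every dyadic spatial scale. Region C is handled by chaos expansions with truncations that depend on the dimension, and for $d=2$ by deviation estimates for the range.

Here Proposition~\ref{prop:gauss} treats all intermediate weights and all spatial scales at once. In Region C, the small weights are controlled by Jensen's inequality, in the same way for every $d$. A second moment of the partition function is needed only when $\alpha>\max\{2,\frac d2\}$. The uniqueness of maximisers is not needed.

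Several ingredients are borrowed. The sum over chains in Lemma~\ref{lem:count}, and the integration over levels, are those of Gou\'er\'e and Marchand \cite{GM}, who follow Martin \cite{M}. Logarithms of such sums are used for greedy animals in \cite{BSV}. Reducing to finitely many weights goes back to \cite{HM,AL}. Doing so by H\"older's inequality, with an annealed bound on the small weights, follows \cite{BTa,BTW}. The bound \eqref{eq:azuma} is a form of \cite[Lemma~B.4]{BTW} without prefactor. Section~\ref{sec:linear} and the first-order expansion in Section~\ref{sec:gauss} follow \cite{DZ,BTW}. The main new point is that the sum which bounds the energy also pays for the union bound over the sites visited by the walk.

\subsection{Organization of the paper}
Section~\ref{sec:chains} contains the basic estimates and Section~\ref{sec:var} studies the variational problems. Regions A and B are treated together in Section~\ref{sec:AB}, and Region C in Section~\ref{sec:C}. Standard random walk facts are gathered in the Appendix. We write $X_N=O_\PP(b_N)$ if $X_N/b_N$ is tight under $\PP$, and $X_N=o_\PP(b_N)$ if it tends to $0$ in probability. The norm of $L^p(\bP)$ is $\|\cdot\|_p$.

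\section{Energy and length of chains}\label{sec:chains}

A \emph{chain} is a finite, possibly empty, sequence $\Delta=(x_1,\dots,x_j)$ of distinct sites of $\Z^d$, or of distinct locations of points of $\cP$. In both cases $\omega_x$ denotes the weight at $x$. With $x_0=0$, the increments of $\Delta$ are $y_i=x_i-x_{i-1}$, and we put
\[
\#\Delta=j,\qquad \ell(\Delta)=\sum_i\|y_i\|,\qquad \Omega(\Delta)=\sum_i\omega_{x_i}.
\]
Deleting points from a chain does not increase its length $\ell$. Let $\mathcal C_t$ be the set of chains all of whose weights exceed $t$.

\subsection{The energy of a chain}
\begin{lemma}\label{lem:count}
There is a constant $A$ such that, in both environments and for all $t>0$,
\[
\Sigma_t:=\sum_{\Delta\in\mathcal C_t}\exp\big(\#\Delta-At^{-\alpha/d}\ell(\Delta)\big)\quad\text{satisfies}\quad \Sigma_t\ge1,\quad\EE\Sigma_t\le8 .
\]
The variable $B_u=\int_0^u\log\Sigma_t\,\dd t$ satisfies $\EE B_u\le3u$, and for every chain $\Delta$ and every $u>0$,
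\begin{equation}\label{eq:energy}
\sum_{x\in\Delta}\min(\omega_x,u)\le Cu^{1-\alpha/d}\ell(\Delta)+B_u .
\end{equation}
\end{lemma}

\begin{proof}
The empty chain gives $\Sigma_t\ge1$. Put $\theta=At^{-\alpha/d}$. We have $\PP(\omega_0>t)\le Ct^{-\alpha}$ and $\sum_{y\ne0}e^{-\theta\|y\|}\le C\theta^{-d}$. So if $A$ is large, then for all $t$,
\[
e\,\PP(\omega_0>t)\sum_{y\ne0}e^{-\theta\|y\|}\le\tfrac12 .
\]
The weights along a chain are independent, and only its first increment can vanish. Summing over the increments gives $\EE\Sigma_t\le1+(e+\frac12)\sum_{j\ge0}2^{-j}\le8$. For $\cP$, Mecke's formula \cite[Ch.~4]{LP} gives the same computation with integrals. Jensen's inequality yields $\EE\log\Sigma_t\le3$.

The points of $\Delta$ with weight above $t$ form an element of $\mathcal C_t$. Keeping only that term in $\Sigma_t$, we get
\[
\#\{x\in\Delta:\omega_x>t\}\le At^{-\alpha/d}\ell(\Delta)+\log\Sigma_t .
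\]
Integrating over $t\in(0,u)$ gives \eqref{eq:energy}, because $\alpha<d$.
\end{proof}

Fix exponents $0<a_-<d/\alpha<a_+$, with $a_+<2$ if $\alpha>\frac d2$, and $a_->2$ if $\alpha<\frac d2$. Let $G(L)=\sup\{\Omega(\Delta):\ell(\Delta)\le L\}$.

\begin{lemma}\label{lem:G}
On $\Z^d$, there is a tight family of random variables $(K_r)_{r\ge1}$ such that
\[
G(L)\le K_r\,r^{d/\alpha}\times\begin{cases}(L/r)^{a_+}&\text{if }L\ge r,\\ (L/r)^{a_-}&\text{if }1\le L\le r.\end{cases}
\]
For $\cP$, there is an a.s.\ finite $K$ such that $G(L)\le KL^{a_+}$ for $L\ge1$ and $G(L)\le KL^{a_-}$ for $0<L\le1$.
\end{lemma}

\begin{proof}
Let $\lambda\ge1$ and $u=\lambda L^{d/\alpha}$. Outside an event of probability $C\lambda^{-\alpha}+3/\lambda$, no weight in the ball of radius $L$ exceeds $u$, and $B_u\le\lambda u$. Then \eqref{eq:energy} gives $G(L)\le C\lambda^2L^{d/\alpha}$. Hence, for some $c>0$,
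\[
\PP\big(G(L)>\lambda L^{d/\alpha}\big)\le C\lambda^{-c}.
\]
This holds for $L\ge1$ on $\Z^d$, and for $L>0$ for $\cP$. Apply it with $L=2^jr$, $j\in\Z$, and with $\lambda2^{\delta|j|}$ in place of $\lambda$, where $\delta=\min(a_+-\frac d\alpha,\frac d\alpha-a_-)$. For $\cP$, take $r=1$. The probabilities sum to at most $C\lambda^{-c}$, and $G$ is non-decreasing.
\end{proof}

\subsection{The chain visited by the walk}
Write $\Delta\prec\cR_N$ if there are times $0\le t_1<\dots<t_j\le N$ with $S_{t_i}=x_i$. This forces $\ell(\Delta)\le N$. Let $\Delta_t$ be the chain of the sites of $\cR_N$ with weight above $t$, in order of first visit, and let $L_t=\ell(\Delta_t)$.

\begin{proposition}\label{prop:gauss}
For all $t>0$, all $N$ and every environment,
\[
\bE\exp\Big(\frac{L_t^2}{4N}\Big)\le\Sigma_t\,\exp\big(A^2Nt^{-2\alpha/d}\big).
\]
\end{proposition}

\begin{proof}
We first show that for every chain,
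\begin{equation}\label{eq:azuma}
\bP(\Delta\prec\cR_N)\le e^{-\ell(\Delta)^2/2N}.
\end{equation}
Let $\tau_0=0$ and $\tau_i=\inf\{m\ge\tau_{i-1}:S_m=x_i\}$. Let $e_m=y_i/\|y_i\|$ for $\tau_{i-1}\le m<\tau_i$, and $e_m=0$ for $m\ge\tau_j$. The martingale $\sum_{m<n}\langle e_m,S_{m+1}-S_m\rangle$ has increments bounded by $1$. On $\{\Delta\prec\cR_N\}$ it equals $\ell(\Delta)$ at time $n=N$. The Azuma--Hoeffding inequality gives \eqref{eq:azuma}.

Now sum over the possible values of $\Delta_t$, and use $\ell^2/4N\ge\theta\ell-N\theta^2$ with $\theta=At^{-\alpha/d}$:
\[
\bE e^{L_t^2/4N}\le\sum_{\Delta\in\mathcal C_t}e^{-\ell(\Delta)^2/4N}\le e^{N\theta^2}\sum_{\Delta\in\mathcal C_t}e^{-\theta\ell(\Delta)}\le e^{N\theta^2}\Sigma_t .\qedhere
\]
\end{proof}

\subsection{Two elementary bounds}
For a function $X$ of the walk, let
\[
\phi(X)=\log\bE e^X,\qquad\Gamma(X)=\phi(X)-\bE X\ge0 .
\]
Both are convex by H\"older's inequality. So for $\Phi\in\{\phi,\Gamma\}$ and $\eta\in(0,1)$,
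\begin{equation}\label{eq:convex}
(1+\eta)\Phi\big(\tfrac X{1+\eta}\big)-\eta\Phi\big(-\tfrac Y\eta\big)\le\Phi(X+Y)\le(1-\eta)\Phi\big(\tfrac X{1-\eta}\big)+\eta\Phi\big(\tfrac Y\eta\big).
\end{equation}
Next, put
\[
m_1(t)=\EE[\omega_0\ind_{\{\omega_0\le t\}}]-h,\qquad m_2(t)=\EE[\omega_0^2\ind_{\{\omega_0\le t\}}],\qquad U_t=\beta_N\sum_{x\in\cR_N}(\omega_x\ind_{\{\omega_x\le t\}}-h).
\]
We have $e^u\le1+u+Cu^2$ for bounded $u$. So if $\beta_Nt$ is bounded and $q\in\R$, independence gives
\begin{equation}\label{eq:annealed}
\EE\bE e^{qU_t}\le\bE e^{b|\cR_N|},\qquad b=q\beta_Nm_1(t)+C_q\beta_N^2m_2(t),
\end{equation}
where $C_q$ depends only on $q$ and on the bound for $\beta_Nt$.

\section{Properties of the limiting variational problems}\label{sec:var}

For a chain with increments $y_i$, define
\[
\hEnt(\Delta)=\inf\Big\{\sum_iu_iJ(y_i/u_i):u_i>0,\ \sum_iu_i\le1\Big\},\qquad\Ent(\Delta)=\tfrac d2\ell(\Delta)^2 .
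\]
We have $\hEnt(\Delta)\ge\frac12\ell(\Delta)^2$. Also, $\hEnt(\Delta)<\infty$ if and only if $\sum_i|y_i|_1\le1$, which implies $\ell(\Delta)\le1$.

By Jensen's inequality and the triangle inequality, the entropy of $\Delta$ is the infimum of the entropies of the paths that visit it in order. Moreover $\pi(s)$ is the supremum of $\Omega(\Delta)$ over the chains that $s$ visits. Let $I=\hEnt$ in Region A and $I=\Ent$ in Region B, and set
\[
\Theta(q)=\sup\big\{q\Omega(\Delta)-\tfrac1\beta I(\Delta):\Delta\text{ a chain of }\cP,\ I(\Delta)<\infty\big\},\qquad q>0.
\]
Then $\Theta(1)=\hT_\beta$ in Region A, and $\Theta(1)=\cT_\beta/\beta$ in Region B.

\begin{lemma}\label{lem:theta}
Almost surely $\Theta$ is finite and continuous. In Region B, $\Theta(1)>0$ a.s.
\end{lemma}

\begin{proof}
Finiteness follows from Lemma~\ref{lem:G}, since $\ell\le1$ in Region A and $a_+<2$ in Region B. Being convex, $\Theta$ is continuous. If $\alpha>\frac d2$, the set $\{(y,w):\beta w>\frac d2\|y\|^2\}$ has infinite $\nu$-measure. It therefore contains a point of $\cP$ a.s., and this point alone gives $\Theta(1)>0$.
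\end{proof}

\begin{lemma}\label{lem:threshold}
Let $\alpha<\frac d2$ and $\beta\in(0,\infty)$. The event $\{\hT_\beta=0\}$ has positive probability. Almost surely on this event, $\hT_{q\beta}=0$ for some $q>1$.
\end{lemma}

\begin{proof}
Only chains with $\ell\le1$ matter. Put $D(\Delta)=\Omega(\Delta)-\hEnt(\Delta)/\beta$. Since $a_->2$, there is a random $\eta>0$ such that $2\Omega\le\hEnt/\beta$ for all chains with $\ell\le\eta$. Since $B_u\to0$ as $u\to0$, \eqref{eq:energy} gives a random $u>0$ such that $D\le-\eta^2/4\beta$ for all chains with $\eta\le\ell\le1$ and all weights at most $u$.

In particular, for a small deterministic $u$, it has positive probability that $D\le0$ for all chains with weights at most $u$. This event is independent of the event that the unit ball contains no larger weight. The first claim follows.

For $(y,w)\in\cP$, the supremum of $D$ over the chains containing $y$ equals $w$ plus a function of $y$ and of the other points. As $\nu$ has a density in $w$, Mecke's formula shows that a.s.\ none of these suprema equals $0$. On $\{\hT_\beta=0\}$ they are thus all negative. The unit ball contains finitely many weights above the random level $u$. Hence $D\le-c$ for all chains with $\eta\le\ell\le1$, for a random $c>0$. Since $\Omega\le K$ for these chains, $q=1+\min(1,c/K)$ gives $q\Omega\le\hEnt/\beta$ for every chain.
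\end{proof}

\section{Regions A and B: proof of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:AB}

Let $r=N$ in Region A and $r=N^\xi$ in Region B, and work under a coupling at scale $r$. Put $T=\beta_Nr^{d/\alpha}$. In both regions $T\to\infty$ and $TN/r^2\to\beta$. So both limit theorems follow from
\begin{equation}\label{eq:goal}
T^{-1}\log Z_N\to\Theta(1)\quad\text{in probability}.
\end{equation}
Fix $\eps\in(0,1)$ and put $u=\eps r^{d/\alpha}$. Call a site $x$ \emph{large} if $\|x\|\le r/\eps$ and $\omega_x>u$. Write $H=X+Y$, where $X$ is the sum of $\beta_N\omega_x$ over the large sites of $\cR_N$.

\medskip\noindent\textbf{Step 1. The large sites.}
For $q>0$, since the weights are non-negative,
\[
\max_\Delta e^{q\beta_N\Omega(\Delta)}\bP(\Delta\prec\cR_N)\le\bE e^{qX}\le\sum_\Delta e^{q\beta_N\Omega(\Delta)}\bP(\Delta\prec\cR_N),
\]
where $\Delta$ runs over the chains of large sites. After rescaling, the large sites and their weights converge a.s.\ to the finitely many points of $\cP$ with $\|y\|\le1/\eps$ and $w>\eps$. Almost surely no chain of $\cP$ has a zero increment or satisfies $\sum_i|y_i|_1=1$. Lemma~\ref{lem:ldp} therefore gives
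\begin{equation}\label{eq:large}
T^{-1}\phi(qX)\to\Theta_\eps(q)\quad\text{a.s.},
\end{equation}
where $\Theta_\eps$ is the supremum $\Theta$ restricted to chains of those points. Clearly $\Theta_\eps\uparrow\Theta$ as $\eps\downarrow0$.

\medskip\noindent\textbf{Step 2. The other sites.}
We claim that for all $q\in\R$ and $\delta>0$,
\begin{equation}\label{eq:rest}
\lim_{\eps\to0}\limsup_{N\to\infty}\PP\big(\phi(qY)>\delta T\big)=0 .
\end{equation}
Put $\zeta=C\eps^{1-\alpha/d}+B_u/r^{d/\alpha}$, with $C$ as in \eqref{eq:energy}. Then $\EE\zeta\to0$ as $\eps\to0$, uniformly in $N$.

\emph{Region A.} The range, in order of first visit, is a chain of length at most $N$. By \eqref{eq:energy}, every trajectory satisfies $|Y|/T\le\zeta+|h|(N+1)N^{-d/\alpha}$. This proves \eqref{eq:rest}.

\emph{Region B.} Let $t=1/\beta_N$, so that $1\le t<u$ for large $N$. Write $Y=U_t+Y'$, where $Y'\ge0$ collects the sites of $\Delta_t$ that are not large. By the Cauchy--Schwarz inequality it suffices to prove \eqref{eq:rest} for $U_t$ and for $Y'$. Let $p=2\alpha/d$. Then $1<p<2$ and $p\le\alpha$, and
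\[
N\beta_N^p=(N/r^2)\,T^p=O(T^{p-1})=o(T).
\]
The bound $\PP(\omega_0>s)\le Cs^{-p}$ gives $|m_1(t)|\le Ct^{1-p}$ and $m_2(t)\le Ct^{2-p}$. So \eqref{eq:annealed} yields $\log\EE\bE e^{qU_t}=O(N\beta_N^p)=o(T)$. Markov's inequality now proves the claim for $U_t$.

Put $z=L_t/r$. A site counted in $Y'$ either has weight at most $u$, or lies at distance more than $r/\eps$ from $0$. The second case forces $z>1/\eps$. By \eqref{eq:energy} and Lemma~\ref{lem:G},
\[
\frac{Y'}T\le\zeta(1+z)+K_rz^{a_+}\ind_{\{z>1/\eps\}}\le\zeta'(1+z^2),\qquad\zeta':=2\zeta+K_r\eps^{2-a_+}.
\]
Since $a_+<2$, the variable $\zeta'$ tends to $0$ in probability as $\eps\to0$, uniformly in $N$. Also $Tz^2\le2\beta L_t^2/N$ for large $N$. On the event $\{8\beta|q|\zeta'\le1\}$, Proposition~\ref{prop:gauss} gives
\[
\phi(qY')\le|q|\zeta'T+\log\Sigma_t+A^2N\beta_N^p=|q|\zeta'T+o_\PP(T).
\]
This proves \eqref{eq:rest}.

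\medskip\noindent\textbf{Step 3. Convergence.}
Insert \eqref{eq:large} and \eqref{eq:rest} in \eqref{eq:convex}. Let $N\to\infty$, then $\eps\to0$, then $\eta\to0$. Since $\Theta$ is continuous, we obtain \eqref{eq:goal}.

\medskip\noindent\textbf{Step 4. Transversal fluctuations.}
Let $\delta>0$. On $\{\Theta(1)>3\delta\}$ we have $Z_N\ge e^{2\delta T}$, outside an event of vanishing probability. Choose $\eps$ so that $\phi(Y)\le\delta T$ with probability close to $1$. Then choose $\eta$ so that, with probability close to $1$, no large site lies within distance $\eta r$ of $0$. On these events $X=0$ whenever $M_N\le\eta r$, so
\[
\bP_N^\omega(M_N\le\eta r)\le e^{\phi(Y)}/Z_N\le e^{-\delta T}.
\]
As $\delta$ is arbitrary, this gives the lower bound on $\{\Theta(1)>0\}$. In Region B this event has probability $1$.

The upper bound is trivial in Region A. In Region B, $Z_N\ge1$ with probability tending to $1$, and $\phi(2H)=O_\PP(T)$ by \eqref{eq:goal} applied to $2\beta_N$. The maximal Azuma--Hoeffding inequality gives $\bP(M_N>s)\le2de^{-s^2/2dN}$. By Cauchy--Schwarz, on $\{Z_N\geq1\}$,
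\[
\bP_N^\omega(M_N>r/\eta)^2\le2d\exp\Big(\phi(2H)-\frac{r^2}{2d\eta^2N}\Big).
\]
Since $r^2/N\sim T/\beta$, the right side tends to $0$ with probability close to $1$ if $\eta$ is small. \qed

\section{Region C: proof of Theorems~\ref{thm:C1} and~\ref{thm:C2}}\label{sec:C}

In this section we write
\[
k=N^{d/2\alpha},\qquad\kappa=\beta_Nk,\qquad v=v_N,\qquad n=|\cR_N|,\qquad p_x=\bP(x\in\cR_N).
\]
In Theorem~\ref{thm:C1} we have $\kappa\to\beta$. In Theorem~\ref{thm:C2} we have $\kappa=O(N^{1-d/2\alpha})\to0$.

\subsection{Decomposition of the log-partition function}
By the definition of $\Gamma$,
\begin{equation}\label{eq:decomp}
\log Z_N=\beta_N\Lambda_N+\Gamma(H),\qquad\Lambda_N=\sum_xp_x(\omega_x-h).
\end{equation}
Note that $\Gamma(H)=\bE\log(\dd\bP/\dd\bP_N^\omega)$ is the relative entropy of $\bP$ with respect to $\bP^\omega_N$.

\begin{proposition}\label{prop:linear}
Let $h=\mu$ if $\alpha>1$.
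\begin{enumerate}
\item[(i)] If $\alpha<2$, $\alpha\ne1$ and $\alpha(d-2)<d$, then $\frac vk\Lambda_N\to\cW_0$ in probability, under a coupling at scale $\sqrt N$.
\item[(ii)] If $d\ge5$ and $\alpha(d-2)>d$, then the series $\cX$ converges a.s.\ and $\Lambda_N\Rightarrow\cX$.
\item[(iii)] If $d\in\{3,4\}$ and $\alpha>2$, then $\Lambda_N/a_N\Rightarrow\mathcal N(0,\sigma_d^2\Var(\omega_0))$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:entropy}
We have $\Gamma(H)\to0$ in probability in the setting of Theorem~\ref{thm:C1}, and on $\{\hT_\beta=0\}$ in that of Theorem~\ref{thm:C2}. More precisely:
\begin{enumerate}
\item[(a)] If $\frac d2<\alpha<2$, then $\frac v\kappa\Gamma(H)\to\cW_\beta-\cW_0$ in probability, under a coupling at scale $\sqrt N$.
\item[(b)] If $\alpha>\max\{2,\frac d2\}$, then $\Gamma(H)=\frac12\Var(\omega_0)\beta_N^2\bE n+o_\PP(a_N\beta_N)$.
\item[(c)] If $\alpha<\frac d2$ and $\alpha\ne1$, then on $\{\hT_\beta=0\}$, $\Gamma(H)$ is $o_\PP(\kappa/v)$ if $\alpha<2$, and $o_\PP(\beta_N)$ if $\alpha\ge2$.
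\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:C1} and~\ref{thm:C2}]
By Pinsker's inequality, the total variation distance between $\bP_N^\omega$ and $\bP$ is at most $\sqrt{\Gamma(H)/2}$. Donsker's theorem then gives fluctuations of order $\sqrt N$. The limits follow from \eqref{eq:decomp} and the two propositions, since $\kappa/v=o(\beta_N)$ when $\alpha(d-2)>d$.

It remains to check that conditioning on $E=\{\hT_\beta=0\}$ in Theorem~\ref{thm:C2} does not change the limit law of the linear term. Let $\Lambda_N'$ be the part of $\Lambda_N$ with $\|x\|\le N^{3/4}$. By \eqref{eq:azuma}, $\Lambda_N-\Lambda_N'=o_\PP(N^{-a})$ for every $a$. The variable $\ind_E$ can be approximated in $L^1$ by variables $\Psi(\cP)$, where $\Psi$ is a bounded continuous function of finitely many integrals of test functions in $C_c((\R^d\setminus\{0\})\times(0,\infty))$. Under the coupling at scale $N$, $\Psi(\cP_N)\to\Psi(\cP)$ a.s. For large $N$, $\Psi(\cP_N)$ is independent of $\Lambda'_N$. So $E$ and $\Lambda_N'$ are asymptotically independent.
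\end{proof}

\subsection{The linear term: proof of Proposition~\ref{prop:linear}}\label{sec:linear}
Let $p\in(0,2)\setminus\{1\}$ with $p\le\alpha$, and let $h=\mu$ if $p>1$. For finitely many real coefficients $c_x$,
\begin{equation}\label{eq:weak}
\PP\Big(\Big|\sum_xc_x(\omega_x-h)\Big|>\delta\Big)\le C\delta^{-p}\sum_x|c_x|^p .
\end{equation}
To see this, take $\delta=1$ and discard the terms of modulus larger than $1$. We have $\PP(|\omega_0-h|>s)\le Cs^{-p}$ for all $s>0$. Hence the probability of discarding a term, the modulus of the mean of the remaining sum, and its variance are each at most $C\sum|c_x|^p$. Chebyshev's inequality gives \eqref{eq:weak}.

(i) Let $D_R=\{1/R\le\|y\|\le R\}$, and let $F$ be as in Lemma~\ref{lem:hit}. By \eqref{eq:weak} with $p=\alpha$, the sites with $x/\sqrt N\notin D_R$ contribute more than $\delta$ in modulus with probability at most
\[
C\delta^{-\alpha}\Big(v^\alpha N^{-d/2}+\int_{D_R^c}F^\alpha+o(1)\Big).
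\]
The first term comes from $x=0$. Since $\alpha(d-2)<d$, this bound vanishes as $N\to\infty$ and then $R\to\infty$.

For the remaining sites, write $\omega_x-h$ as the sum of $\omega_x\ind_{\{\omega_x>\eps k\}}$, the constant $m_1(\eps k)$, and a centred variable. The first part contributes $\int_{D_R\times(\eps,\infty)}wf\,\dd\cP$ in the limit. The centred part contributes a variance at most $C_R\eps^{2-\alpha}$. Since $m_1(t)\sim\frac\alpha{1-\alpha}t^{1-\alpha}$, the constant contributes $\frac\alpha{1-\alpha}\eps^{1-\alpha}\int_{D_R}f$ in the limit. For $\alpha>1$ this equals $-\int_{D_R\times(\eps,\infty)}wf\,\dd\nu$, and for $\alpha<1$ it vanishes with $\eps$. Let $\eps\to0$ and then $R\to\infty$.

(ii) Choose $p\in(\frac d{d-2},2)$ with $p\le\alpha$. As $\bP(x\in\cR_\infty)\le C\|x\|^{2-d}$, we have $\sum_x\bP(x\in\cR_\infty)^p<\infty$. By \eqref{eq:weak} the series $\cX$ converges in probability, hence a.s.\ since its terms are independent. Since $p_x\uparrow\bP(x\in\cR_\infty)$, \eqref{eq:weak} and dominated convergence give $\Lambda_N\to\cX$ in probability, for a single copy of $\omega$.

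(iii) We have $\max_xp_x/a_N\to0$, and $\sum_xp_x^2\sim\sigma_d^2a_N^2$ by Lemma~\ref{lem:hit}. Lindeberg's theorem applies. \qed

\subsection{Small and large weights}
We turn to Proposition~\ref{prop:entropy}. Fix $\eps\in(0,1]$, let $t=\eps k$, and write
\[
H=U+V,\qquad U=U_t,\qquad V=\beta_N\Omega(\Delta_t)\ge0 .
\]
Constants in $O(\cdot)$ may depend on $\eps$, while $C_q$ does not. By Lemma~\ref{lem:hit}, $\bE n=O(N^{d/2}/v)$ and $\bE n^2\le2(\bE n)^2$.

\emph{Small weights.} We have $\beta_N|m_1(t)|=O(\kappa N^{-d/2})$. If $\alpha=1$ there is an extra factor $\log N$, but then $d\ge3$. Also $\beta_N^2m_2(t)\le C\eps^{2-\alpha}\kappa^2N^{-d/2}$ if $\alpha<2$, and $m_2(t)=O(\log N)$ if $\alpha\ge2$. In every case the number $b$ in \eqref{eq:annealed} is $O(1/N)$. Hence $\|e^U\|_p=O_\PP(1)$ for all $p$. By Jensen's inequality,
\[
\EE\Gamma(qU)\le\log\bE e^{bn}-q\beta_Nm_1(t)\bE n\le C_q\beta_N^2m_2(t)\bE n+O\big(b^2(\bE n)^2\big).
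\]
The right side tends to $0$ in every case. More precisely, for every $q\in\R$,
\begin{equation}\label{eq:small}
\EE\Gamma(qU)\le\begin{cases}C_q\eps^{2-\alpha}\kappa^2/v+O(\kappa^2/v^2)&\text{if }\alpha<2,\ \alpha\ne1,\\ O(\beta_N^2N\log N)&\text{if }\alpha\ge2.\end{cases}
\end{equation}

\emph{Large weights.} Put $z=L_t/\sqrt N$. Proposition~\ref{prop:gauss} and Lemma~\ref{lem:G} give
\begin{equation}\label{eq:z}
\bE e^{z^2/4}=O_\PP(1),\qquad V\le\kappa K_{\sqrt N}(1+z)^{a_+}.
\end{equation}
Since $\EE\bP(\#\Delta_t\ge j)\le\PP(\omega_0>t)^j\,\bE n^j$, we also have
\begin{equation}\label{eq:visits}
\bP(\#\Delta_t\ge j)=O_\PP(v^{-j}),\qquad j=1,2 .
\end{equation}
For $q>0$ we will use $\Gamma(qV)\le\bE g(qV)\le q^2\bE[V^2e^{qV}]$.

If $\alpha>\frac d2$, then $a_+<2$, and \eqref{eq:z} implies
\begin{equation}\label{eq:moments}
\|Ve^{qV}\|_p=O_\PP(\kappa)\qquad\text{for all }p\ge1,\ q\geq0 .
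\end{equation}
As $V=0$ when $\Delta_t$ is empty, \eqref{eq:visits} and H\"older's inequality give $\Gamma(2V)\to0$. So $\Gamma(H)\le\frac12\Gamma(2U)+\frac12\Gamma(2V)\to0$ in probability, for all $\alpha\in(\frac d2,d)$.

\subsection{The case $\frac d2<\alpha<2$: proof of (a)}
Let $q>0$. By \eqref{eq:visits}, \eqref{eq:moments} and H\"older's inequality,
\[
\bE[e^{qV}-1]=O_\PP(\kappa v^{-3/4}),\qquad\bE[g(qV);\#\Delta_t\ge2]=O_\PP(\kappa^2v^{-3/2}).
\]
The first bound gives $\Gamma(qV)=\bE g(qV)+O_\PP(\kappa^2v^{-3/2})$. Since $g$ is superadditive on $\R_+$,
\[
0\le g(qV)-\sum_{x\in\Delta_t}g(q\beta_N\omega_x)\le g(qV)\ind_{\{\#\Delta_t\ge2\}} .
\]
Therefore
\begin{equation}\label{eq:poisson}
\frac v\kappa\Gamma(qV)=\sum_{x:\ \omega_x>\eps k}\frac{g(q\kappa\omega_x/k)}\kappa\,vp_x+o_\PP(1).
\end{equation}
Let $\Xi(q)=\int\beta^{-1}g(q\beta w)f(y)\,\dd\cP$, read as $0$ if $\beta=0$. Let $\Xi_\eps(q)$ be the part with $w>\eps$. Write $y=x/\sqrt N$. For fixed $R\ge1$, the terms of \eqref{eq:poisson} with $\|y\|\le R$ converge a.s.\ to the corresponding terms of $\Xi_\eps(q)$.

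For $\|y\|>R$, Lemma~\ref{lem:G} gives $\omega_x/k\le K_{\sqrt N}\|y\|^{a_+}$ with $a_+<2$, and Lemma~\ref{lem:hit} gives $vp_x\le Ce^{-c\|y\|^2}$. So these terms add up to at most
\[
O_\PP(1)\sum_{\|x\|>R\sqrt N}\ind_{\{\omega_x>\eps k\}}e^{-c\|x\|^2/2N},
\]
where the first factor does not depend on $R$. The mean of the sum vanishes as $R\to\infty$, uniformly in $N$. The same argument for $\cP$ shows that $\Xi_\eps(q)<\infty$ a.s. We conclude that $\frac v\kappa\Gamma(qV)\to\Xi_\eps(q)$ in probability.

Next, $\EE[\Xi(q)-\Xi_\eps(q)]\le C_q\eps^{2-\alpha}$. Hence $\Xi$ is a.s.\ finite, and it is continuous because it is convex. Apply \eqref{eq:convex} to $\Gamma(V+U)$, and bound $\Gamma(\pm U/\eta)$ by \eqref{eq:small}. Letting $N\to\infty$, then $\eps\to0$, then $\eta\to0$, we get $\frac v\kappa\Gamma(H)\to\Xi(1)=\cW_\beta-\cW_0$. \qed

\subsection{The case $\alpha>\max\{2,\frac d2\}$: proof of (b)}\label{sec:gauss}
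Take $\eps=1$. Here $d\ge3$, and $\alpha>2$ implies $Nk^{1-\alpha}=k/v\le N^{-c}a_N$ for some $c>0$. By H\"older's inequality with $p$ large,
\begin{equation}\label{eq:remove}
0\le Z_N-\bE e^U\le\|e^U\|_p\,\|Ve^V\|_p\,\bP(\#\Delta_t\ge1)^{1-2/p}=O_\PP(\kappa v^{-1+2/p})=o_\PP(a_N\beta_N).
\end{equation}

Put
\[
\tilde\omega_x=\omega_x\ind_{\{\omega_x\le k\}}-\mu,\qquad\psi=\log\EE e^{\beta_N\tilde\omega_0},\qquad\chi_x=e^{\beta_N\tilde\omega_x-\psi}-1 .
\]
Choose $p'\in(2,3]$ with $p'<\alpha$ and $Nk^{1-p'}=o(a_N)$. One can take $p'=3$ if $\alpha>3$, and $p'$ close to $\alpha$ otherwise. Then $\EE\tilde\omega_0=O(k^{1-p'})$, $\EE\tilde\omega_0^2=\Var(\omega_0)+O(k^{2-p'})$ and $\EE|\tilde\omega_0|^{p'}=O(1)$. Since $\beta_N=O(1/k)$, Taylor's formula gives
\begin{equation}\label{eq:psi}
\psi=\tfrac12\Var(\omega_0)\beta_N^2+O(\beta_Nk^{1-p'}).
\end{equation}
In particular $\psi=O(\beta_N/k)$ and $N\psi\to0$. The $\chi_x$ are i.i.d.\ and centred, with $|\chi_x|\le C\beta_N(1+\omega_x)$. By dominated convergence, $\chi_0/\beta_N-(\omega_0-\mu)\to0$ in $L^2$. As $\sum_xp_x^2=O(a_N^2)$, it follows that
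\begin{equation}\label{eq:first}
\sum_xp_x\chi_x=\beta_N\Lambda_N+o_\PP(a_N\beta_N).
\end{equation}

Let $\Pi=\prod_{x\in\cR_N}(1+\chi_x)$. Then $e^U=e^{\psi n}\Pi$, $\Pi\ge0$ and $\EE\Pi=1$. The variance of $n$ is $O(N\log N)$ for $d\ge3$ \cite{JP}, and $k\gg\sqrt{N\log N}$. Hence
\[
\EE\big|e^{-\psi\bE n}\bE e^U-\bE\Pi\big|\le C|\psi|\,\bE|n-\bE n|=o(\beta_N).
\]
Let $\tau=\EE\chi_0^2=O(\beta_N^2)$, so that $\tau N\to0$. Let $\mathcal J\le N+1$ be the size of the intersection of two independent ranges. Its mean is $\sum_xp_x^2$. Expanding the products gives
\[
\EE\Big[\Big(\bE\Pi-1-\sum_xp_x\chi_x\Big)^2\Big]=\bE^{\otimes2}\big[(1+\tau)^{\mathcal J}-1-\tau\mathcal J\big]\le C\tau^2N\sum_xp_x^2=o(a_N^2\beta_N^2).
\]
With \eqref{eq:remove} and \eqref{eq:first}, this shows that $e^{-\psi\bE n}Z_N=1+\beta_N\Lambda_N+o_\PP(a_N\beta_N)$. Since $\Lambda_N=O_\PP(a_N)$ and $a_N\beta_N\to0$, taking logarithms gives $\Gamma(H)=\psi\bE n+o_\PP(a_N\beta_N)$. Now use \eqref{eq:psi}. \qed

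\subsection{The case $\alpha<\frac d2$: proof of (c)}
Take $\eps=1$ and work under a coupling at scale $N$. By Lemma~\ref{lem:threshold}, it suffices to argue on the event $\{\hT_{q^2\beta}=0\}$, for each fixed $q>1$. On this event,
\begin{equation}\label{eq:subexp}
\phi(q^2V)=o_\PP(N).
\end{equation}
If $\beta>0$, this follows from Theorem~\ref{thm:A} applied to $q^2\beta_N$ and $h=0$. If $\beta=0$, it follows from $V\le\beta_NG(N)=o_\PP(N)$.

We claim that $\bE[V^2e^{qV}]=o_\PP(\kappa/v)$. Choose $\delta>0$ with $\kappa N^{2a_+\delta}\to0$. On $\{z\le N^\delta\}$, \eqref{eq:z} gives $V\le\kappa\,O_\PP(N^{a_+\delta})=o_\PP(1)$. By \eqref{eq:visits}, these trajectories contribute $O_\PP(\kappa^2N^{2a_+\delta}/v)=o_\PP(\kappa/v)$.

Since $z\le\sqrt N$, every trajectory satisfies $V^2\le\kappa^2O_\PP(N^{a_+})$. So it remains to show that $\bE[e^{qV};z>N^\delta]$ is smaller than every power of $N$, in probability. We split at $z=\eta\sqrt N$.
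\begin{itemize}
\item If $N^\delta<z\le\eta\sqrt N$, then Lemma~\ref{lem:G} with $r=N$ gives
\[
V\le CK_NN(L_t/N)^{a_-}\le CK_N\eta^{a_--2}z^2 .
\]
Since $a_->2$, for small $\eta$ we have, with probability close to $1$, that $qV\le z^2/8$ on this whole range. The contribution is then at most $e^{-N^{2\delta}/8}\,\bE e^{z^2/4}$.
\item By H\"older's inequality, the trajectories with $z>\eta\sqrt N$ contribute at most
\[
e^{\phi(q^2V)/q}\big(e^{-\eta^2N/4}\,\bE e^{z^2/4}\big)^{1-1/q}.
\]
This is exponentially small in $N$ by \eqref{eq:subexp} and \eqref{eq:z}.
\end{itemize}
The claim follows, and so $\Gamma(qV)=o_\PP(\kappa/v)$.

By convexity, $\Gamma(H)\le\Gamma(qV)+\Gamma(q'U)$, where $1/q+1/q'=1$. Thus $\Gamma(H)\to0$, also when $\alpha=1$. For $\alpha<2$, $\alpha\neq1$, \eqref{eq:small} gives $\Gamma(q'U)=O_\PP(\kappa^2/v)=o_\PP(\kappa/v)$. For $\alpha\ge2$ it gives $\Gamma(q'U)=o_\PP(\beta_N)$, because $\beta_NN=O(N^{2-d/\alpha})$. In that case $d\ge5$ and $\kappa/v=o(\beta_N)$. This completes the proof of Proposition~\ref{prop:entropy}. \qed

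\appendix
\section{Simple random walk estimates}

\begin{lemma}\label{lem:ldp}
Let $r=N$ and $I=\hEnt$, or let $r=N^\xi$ with $\xi\in(\frac12,1)$ and $I=\Ent$. Let $\Delta^N$ be chains in $\Z^d$ such that $\Delta^N/r$ converges to a sequence $\Delta$ with non-zero increments $y_i$. If $r=N$, assume that $\sum_i|y_i|_1\ne1$. If $I(\Delta)=\infty$, then $\bP(\Delta^N\prec\cR_N)=0$ for large $N$. Otherwise,
\[
\frac N{r^2}\log\bP(\Delta^N\prec\cR_N)\to-I(\Delta).
\]
\end{lemma}

\begin{proof}
If $I(\Delta)=\infty$, then $r=N$ and the $\ell^1$ length of $\Delta^N$ eventually exceeds $N$. Assume now that $I(\Delta)<\infty$. If $|x|_1\le m$ and $|x|_1\equiv m$ modulo $2$, then
\[
(m+1)^{-C}e^{-mJ(x/m)}\le\bP(S_m=x)\le e^{-mJ(x/m)} .
\]
The upper bound is Chernoff's. For the lower bound, recall that $J(x/m)$ is the least relative entropy, with respect to the uniform law, of a step distribution $\rho$ with mean $x/m$. Take $\lfloor m\rho(e)\rfloor$ steps in each direction $e$. Their sum is $x$, and the fewer than $2d$ remaining steps can be taken in opposite pairs. Stirling's formula for the multinomial coefficient gives the bound.

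There are at most $N^{\#\Delta}$ choices of visiting times. So if $y_i^N$ are the increments of $\Delta^N/r$, and $J_N(y)=(N/r)^2J(ry/N)$, then
\[
-\frac N{r^2}\log\bP(\Delta^N\prec\cR_N)=\min\sum_iu_iJ_N(y_i^N/u_i)+O\Big(\frac{N\log N}{r^2}\Big).
\]
The minimum is over $u_i>0$ with $\sum u_i\le1$, such that $Nu_i$ is an integer of the parity of $|ry_i^N|_1$. Since $J_N\ge\frac12\|\cdot\|^2$, the $u_i$ stay away from $0$ when the cost is bounded.

If $r\ll N$, then $J_N\to\frac d2\|\cdot\|^2$ locally uniformly. The minimum then tends to $\inf\sum_i\frac d2\|y_i\|^2/u_i=\Ent(\Delta)$. If $r=N$, then $J_N=J$, and lower semicontinuity bounds the lower limit from below by $\hEnt(\Delta)$. For the upper limit, $\sum|y_i|_1<1$ and convexity in $u$ allow us to restrict the infimum defining $\hEnt(\Delta)$ to $u_i>|y_i|_1$ and $\sum u_i<1$. The cost is continuous on that open set.
\end{proof}

For the next lemma we use the following classical facts \cite{LL}. Let $\rho_u(y)=(d/2\pi u)^{d/2}e^{-d\|y\|^2/2u}$ and $\mathrm G_N(x)=\sum_{m\le N}\bP(S_m=x)$.
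\begin{itemize}
\item $\bP(S_m=x)=2\rho_m(x)+o(m^{-d/2})$, uniformly over $x$ with the parity of $m$.
\item $\bP(S_m=x)\le Cm^{-d/2}e^{-c\|x\|^2/m}$.
\item $\mathrm G_N(0)\sim\frac1\pi\log N$ if $d=2$.
\item If $d\ge3$, then $\mathrm G_\infty(0)=1/\lambda_d$ and $\bP(x\in\cR_\infty)=\lambda_d\mathrm G_\infty(x)\le C\|x\|^{2-d}$.
\item $\mathrm G_\infty(x)\sim2\pi^{-2}\|x\|^{-2}$ if $d=4$.
\end{itemize}

\begin{lemma}\label{lem:hit}
Let $p_x=\bP(x\in\cR_N)$ and $n=|\cR_N|$.
\begin{enumerate}
\item[(i)] If $x/\sqrt N\to y\ne0$, then $v_Np_x\to f(y)$, with $f$ as in \eqref{eq:f}.
\item[(ii)] For $x\ne0$, $v_Np_x\le F(x/\sqrt N)$. Here $F(y)=C\|y\|^{2-d}e^{-c\|y\|^2}$ if $d\ge3$, and $F(y)=C\log(2+1/\|y\|)e^{-c\|y\|^2}$ if $d=2$.
\item[(iii)] $\bE n=O(N^{d/2}/v_N)$ and $\bE n^2\le2(\bE n)^2$.
\item[(iv)] $\sum_xp_x^2\sim\sigma_d^2a_N^2$ if $d=3,4$, and $\sum_xp_x^2=O(1)$ if $d\ge5$.
\end{enumerate}
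\end{lemma}

\begin{proof}
Decomposing at the first visit to $x$ gives, for every $M$,
\[
\frac{\mathrm G_N(x)}{\mathrm G_N(0)}\le p_x\le\frac{\mathrm G_{N+M}(x)}{\mathrm G_M(0)} .
\]
Only every second time contributes to $\mathrm G_N(x)$, so the first two facts above give $N^{d/2-1}\mathrm G_{\lfloor sN\rfloor}(x)\to\int_0^s\rho_u(y)\,\dd u$. Taking $M=\lfloor\delta N\rfloor$ and letting $\delta\to0$ proves (i). Taking $M=N$ and summing the Gaussian bound proves (ii).

Summing (ii) over $x$ bounds $\bE n$. The Markov property gives $\bP(x,x'\in\cR_N)\le p_xp_{x'-x}+p_{x'}p_{x-x'}$, which bounds $\bE n^2$.

For $d=3$, (iv) follows from (i) and (ii), as $F^2$ is integrable. For $d\ge5$ it follows from $p_x\le C\|x\|^{2-d}$. For $d=4$, the sites with $\|x\|>\sqrt N$ contribute $O(1)$ by (ii). For the other sites, use
\[
0\le\lambda_4\mathrm G_\infty(x)-p_x\le\sum_{m>N}\bP(S_m=x)\le C/N .
\]
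They contribute $\lambda_4^2\sum_{\|x\|\le\sqrt N}\mathrm G_\infty(x)^2+O(1)\sim4\lambda_4^2\pi^{-2}\log N$.
\end{proof}

\end{document}
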